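\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Cong}{\operatorname{Cong}}
\newcommand{\Eq}{\mathfrak{Eq}}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathscr H}
\newcommand{\JJ}{\mathscr J}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\pfstep}[1]{\medskip\noindent\textbf{Step #1.}}
\newcommand{\pfcase}[1]{\medskip\noindent\textbf{Case #1.}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=10mm}

\title{Distributive congruence lattices of monoids and partial semigroups}
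\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that every distributive algebraic lattice with compact top element is the congruence lattice of a simple monoid. More generally, it is enough that the top element be a join of compact elements whose meets with all compact elements are compact. There is no restriction on cardinality, and if the lattice is non-trivial, the monoid can be chosen to contain any given monoid. By contrast, one of these lattices, with $\aleph_2$ compact elements, is not the congruence lattice of any partial semigroup with a stable, regular minimal ideal, and in particular not of any chain of ideals in the sense of East and Ru\v{s}kuc. Distributivity cannot be dropped, as there is a seven-element lattice that is not the congruence lattice of any monoid. The case of an arbitrary distributive algebraic lattice is left open.

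\medskip\noindent
\emph{Keywords}: Monoids; partial semigroups; congruences; distributive lattices; algebraic lattices; minimal ideals; chains of ideals; representation problems.

\medskip\noindent
MSC: 20M10 (primary), 08A30, 06B15, 20M50.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:intro}

The quotients of an algebraic structure $S$ are governed by its congruences, which form an algebraic lattice $\Cong(S)$. There are two basic problems concerning these lattices. The first is to calculate $\Cong(S)$ when $S$ is given. The second is to decide which lattices occur as $S$ ranges over a given class.

For monoids, work on the first problem goes back to Mal'cev's study of full transformation monoids \cite{Malcev}. East and Ru\v{s}kuc \cite{ER} solved it in a uniform way for many monoids and categories of transformations, diagrams, matrices and braids, and for their ideals. Their methods apply to chains of ideals. These always have a stable, regular minimal ideal, and the resulting lattices are assembled from lattices of equivalence relations and of normal subgroups. The present paper concerns the second problem. We ask which lattices occur for monoids in general, and whether structures with a minimal ideal of this kind already account for all of them.

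Gr\"atzer and Schmidt \cite{GS} proved that every algebraic lattice is the congruence lattice of some algebra. Freese, Lampe and Taylor \cite{FLT} showed that uncountably many operations may be needed, and Taylor \cite{Taylor} found a countable algebraic lattice that is not the congruence lattice of a semigroup. In the positive direction, Lampe \cite{Lampe} showed that one binary operation, not required to be associative, suffices for every \emph{pinched} lattice, and in particular for every algebraic lattice with compact top element.

The counterexamples just mentioned are not distributive, and the distributive case has a history of its own. R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite{RTW} proved that every distributive algebraic lattice with at most $\aleph_1$ compact elements is the normal subgroup lattice of a group, and that this fails at $\aleph_2$. Wehrung \cite{Wehrung} solved Dilworth's Congruence Lattice Problem by finding a distributive algebraic lattice that is not the congruence lattice of any lattice. Both of these counterexamples have compact top element. For semigroups, Popovich and Repnitski\u{\i} \cite{PR} represented the distributive algebraic lattices whose compact elements form a lattice with a greatest element, and Popovich \cite{Popovich} did the same with idempotent-free semigroups. These two papers, together with \cite{Lampe} and \cite{RTW}, are the closest earlier work.

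Call a compact element \emph{coherent} if its meet with every compact element is compact. Our main result, Theorem \ref{thm:main}, says that
\begin{quote}
\emph{a distributive algebraic lattice whose top element is a join of coherent elements is the congruence lattice of a simple monoid.}
\end{quote}
The hypothesis holds if the top element is compact, if the lattice is pinched, or if the compact elements are closed under meets. Thus, in the distributive case, Lampe's operation can be made associative and given an identity. The Popovich--Repnitski\u{\i} theorem holds for monoids, and under either one of its two assumptions on the compact elements. The counterexamples of \cite{RTW} and \cite{Wehrung} are both congruence lattices of monoids.

Two further results show what is needed for this. Theorem \ref{thm:min} says that the lattice of \cite{RTW} is not the congruence lattice of any partial semigroup with a stable, regular minimal ideal. So monoids have distributive congruence lattices that cannot be reached within the framework of \cite{ER}. Theorem \ref{thm:abelian} implies that Lampe's theorem fails for monoids, even for finite lattices, once distributivity is dropped.

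We have not settled whether \emph{every} distributive algebraic lattice is the congruence lattice of a monoid, or of a semigroup. Remark \ref{rem:open} identifies the one step at which our proof needs coherence.

The paper is organised as follows. Section \ref{sect:pre} collects three tools: an approximation of finite sublattices by compact elements, a criterion in terms of lattice-valued distances, and an extension of a monoid by ``brackets''. Distances were introduced by J\'onsson \cite{Jonsson}, and their use in representation theorems is standard; see \cite{Pudlak76,RTW}. Adjoining letters $u,v$ with $ucv=1$ is the classical way of making a semigroup simple \cite[Section 8.5]{CP}.

Section \ref{sect:rep} contains the construction. The main difficulty is that in a monoid, two words can become equal for unrelated reasons. For example, $xy$ and $yx$ are identified by any congruence that identifies either $x$ or $y$ with $1$. The natural distance between two words is therefore a meet of compact elements, which need not be compact. We replace it by a compact approximation, one finite set of generators at a time. The key result, Proposition \ref{prop:key}, shows that the new relations this creates never disturb the distances already chosen.

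Section \ref{sect:min} treats partial semigroups with a minimal ideal, by a counting argument that reduces them to groups. Section \ref{sect:nondist} treats non-distributive lattices.

We work in ZFC. We write $\Delta$ and $\nabla$ for the least and greatest congruences of the structure under discussion, $\NN(G)$ for the lattice of normal subgroups of a group $G$, and $\Eq(X)$ for the lattice of equivalences on a set $X$. A monoid is \emph{simple} if it has no proper ideals; it may still have many congruences. An interval in a lattice is denoted $[x,y]$.

\section{Lattices, distances and brackets}\label{sect:pre}

This section prepares for the construction in Section \ref{sect:rep}. Section \ref{subsect:lat} contains the lattice theory we need, Section \ref{subsect:dist} discusses distances, and Section \ref{subsect:br} introduces bracket extensions.

\subsection{Preliminaries on lattices}\label{subsect:lat}

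Throughout Sections \ref{sect:pre} and \ref{sect:rep}, $L$ is a distributive algebraic lattice with bottom $0$ and top $1\neq0$, and $D$ is its set of compact elements. An element $\pi\neq1$ is \emph{prime} if $x\wedge y\leq\pi$ implies $x\leq\pi$ or $y\leq\pi$. Every element of an algebraic lattice is a meet of meet-irreducible elements, and by distributivity these are prime. So every element of $L$ is the meet of the primes above it.

\begin{defn}\label{defn:coh}
An element $w\in D$ is \emph{coherent} if $w\wedge x\in D$ for all $x\in D$. We say $L$ \emph{has enough coherent elements} if $1$ is a join of coherent elements.
\end{defn}

By distributivity, finite joins of coherent elements are coherent. Thus, $L$ has enough coherent elements precisely when every compact element lies below a coherent one. This is so in each of the following cases:
\begin{itemize}
\item $1$ is compact;
\item $L$ is \emph{pinched} \cite{Lampe}, meaning that $1$ is a join of compact elements, each comparable to every compact element;
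\item $D$ is closed under binary meets.
\end{itemize}

The first two parts of the next lemma are a variant of the known approximation of distributive semilattices by finite ones; cf.~\cite{Pudlak85,GW}. The third part is the reason for Definition \ref{defn:coh}.

\begin{lemma}\label{lem:kappa}
Let $\Lambda$ be a finite sublattice of $L$ containing $0$ and $1$. There is a map $\kappa:\Lambda\to D$ such that, for all $\lambda,\lambda'\in\Lambda$,
\begin{enumerate}
\item $\kappa(\lambda\vee\lambda')=\kappa(\lambda)\vee\kappa(\lambda')$,
\item $\kappa(\lambda)\leq\lambda$, with equality if $\lambda$ is compact,
\item $\kappa(\lambda\wedge w)=\kappa(\lambda)\wedge w$ for every coherent $w\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the set of non-zero join-irreducible elements of $\Lambda$. Given compact elements $k_j\leq j$ ($j\in J$), put
\[
\kappa(\lambda)=\bigvee\{k_j:j\in J,\ j\leq\lambda\}.
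\]
The elements of $J$ are join-prime in $\Lambda$, so (i) holds. Also $\kappa(\lambda)\leq\lambda$. We start with all $k_j=0$ and enlarge them finitely many times, using the following observation. If $x$ is compact and $x\leq\lambda\in\Lambda$, then, since $\lambda$ is the join of the $j$ below it and $L$ is algebraic, we can achieve $x\leq\kappa(\lambda)$ by enlarging only those $k_j$ with $j\leq\lambda$.

First apply this with $x=\lambda$, for each compact $\lambda\in\Lambda$. This gives (ii), which later enlargements preserve.

Next we arrange that
\begin{equation}\label{eq:kj}
k_j\wedge w\leq\kappa(j\wedge w)\qquad\text{for all $j\in J$ and all coherent $w\in\Lambda$.}
\end{equation}
This is automatic if $j\leq w$. Otherwise $k_j\wedge w$ is a compact element below $j\wedge w<j$, so the observation applies, and it alters only elements $k_i$ with $i<j$. We treat the elements of $J$ one at a time, larger ones before smaller ones. Then $k_j$ never changes after $j$ has been treated, so all of \eqref{eq:kj} holds at the end.

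By distributivity, \eqref{eq:kj} gives $\kappa(\lambda)\wedge w\leq\kappa(\lambda\wedge w)$. The reverse inequality follows from (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:Sigma}
Let $\Lambda$ and $\kappa$ be as in Lemma \ref{lem:kappa}, let $\pi$ be prime, and let $w\in\Lambda$ be coherent. There is a set $\Sigma$ of primes such that
\begin{enumerate}
\item for $\lambda\in\Lambda$, we have $\kappa(\lambda)\leq\pi$ if and only if $\lambda\leq\pi'$ for all $\pi'\in\Sigma$,
\item for each $\pi'\in\Sigma$, we have $w\leq\pi'$ if and only if $w\leq\pi$.
\end{enumerate}
If $w\not\leq\pi$, then $\Sigma$ is non-empty.
\end{lemma}

\begin{proof}
Let $\mu$ be the join of all $\lambda\in\Lambda$ with $\kappa(\lambda)\leq\pi$. Since $\kappa$ preserves joins, $\kappa(\lambda)\leq\pi$ if and only if $\lambda\leq\mu$. In particular, $w\leq\pi$ if and only if $w\leq\mu$.

If $w\leq\pi$, we take $\Sigma$ to be the set of all primes above $\mu$, and both parts are clear.

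If $w\not\leq\pi$, we take $\Sigma$ to be the set of primes above $\mu$ that are not above $w$. This is non-empty as $w\not\leq\mu$, and only the backward implication in (i) needs proof. Suppose $\lambda\leq\pi'$ for all $\pi'\in\Sigma$. Then $\lambda\wedge w$ lies below every prime above $\mu$, so $\lambda\wedge w\leq\mu$. Hence $\kappa(\lambda)\wedge w=\kappa(\lambda\wedge w)\leq\pi$. Since $\pi$ is prime, $\kappa(\lambda)\leq\pi$.
\end{proof}

\subsection{Distances}\label{subsect:dist}

A \emph{distance} on a monoid $W$ is a symmetric map $\delta:W\times W\to L$ such that
\[
\delta(x,x)=0,\qquad \delta(x,z)\leq\delta(x,y)\vee\delta(y,z),\qquad \delta(sxt,syt)\leq\delta(x,y)
\]
for all $x,y,z,s,t\in W$. For $\lambda\in L$, the relation
\[
\delta[\lambda]=\{(x,y)\in W\times W:\delta(x,y)\leq\lambda\}
\]
is then a congruence on $W$.

\begin{lemma}\label{lem:crit}
Let $\delta$ be a distance on $W$ whose set of values is exactly $D$. Suppose that whenever $\delta(a,b)\leq\delta(c_1,d_1)\vee\delta(c_2,d_2)$, the pair $(a,b)$ lies in the congruence generated by $\delta[0]$, $(c_1,d_1)$ and $(c_2,d_2)$. Then $\Cong(W/\delta[0])\cong L$.
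\end{lemma}

\begin{proof}
Since every compact element is a value of $\delta$, the map $\lambda\mapsto\delta[\lambda]$ is an order-embedding of $L$ into the interval $[\delta[0],\nabla]$ of $\Cong(W)$. To see that it is onto, let $\sigma$ belong to this interval, and put $I=\{\delta(x,y):(x,y)\in\sigma\}$. By hypothesis, any compact element below the join of two members of $I$ belongs to $I$. So $I$ is an ideal of the join-semilattice $D$. Put $\lambda=\bigvee I$, so that $\sigma\sub\delta[\lambda]$. If $\delta(a,b)\leq\lambda$, then compactness gives $\delta(a,b)\in I$, and the hypothesis gives $(a,b)\in\sigma$. Thus $\sigma=\delta[\lambda]$.
\end{proof}

\subsection{Bracket extensions}\label{subsect:br}

Let $T$ be a monoid, and let $\tau=(a,b,c_1,d_1,c_2,d_2)\in T^6$. We introduce eight letters $u_1,\ldots,u_4$ and $v_1,\ldots,v_4$, called \emph{brackets}, and consider the relations
\begin{equation}\label{eq:rel}
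\begin{gathered}
a=u_1c_1v_1,\qquad u_1d_1v_1=u_2c_2v_2,\qquad u_2d_2v_2=u_3c_1v_3,\\
u_3d_1v_3=u_4c_2v_4,\qquad u_4d_2v_4=b.
\end{gathered}
\end{equation}
Where these hold, any congruence containing $(c_1,d_1)$ and $(c_2,d_2)$ contains $(a,b)$. We call $\tau$ \emph{admissible} if $c_1=d_1$ and $c_2=d_2$ together imply $a=b$.

Suppose $\tau$ is admissible, and let $\infty$ be a new symbol. Define $f_1,\ldots,f_4:T\to T\cup\{\infty\}$ by
\begin{equation}\label{eq:f}
\begin{aligned}
f_1(s)&=a\quad\text{if $s=c_1$,} &\qquad f_3(s)&=b\quad\text{if $s=d_1$ and $c_2=d_2$,}\\
f_2(s)&=a\quad\text{if $s=c_2$ and $c_1=d_1$,} &\qquad f_4(s)&=b\quad\text{if $s=d_2$,}
\end{aligned}
\end{equation}
and $f_i(s)=\infty$ in all other cases. What matters here is that each $f_i$ has a single value in $T$, and takes it precisely when a certain conjunction of equations holds.

A \emph{bracket word} over $T$ is an expression $s_0e_1s_1\cdots e_ls_l$, where $l\geq0$, each $s_k\in T$, and each $e_k$ is a bracket. These words form the free product of $T$ with the free monoid on the brackets, and we adjoin $\infty$ to this as a zero. A \emph{reduction} replaces a factor $u_isv_j$ ($s\in T$) by $f_i(s)$ if $i=j$, and by $\infty$ if $i\neq j$.

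Reductions decrease the number of brackets. Two distinct reducible factors never share a bracket, so the corresponding reductions commute. Hence every bracket word has a unique irreducible form, which is either $\infty$ or a bracket word in which no $u_i$ precedes any $v_j$. We write $T[\tau]$ for the quotient monoid defined by the reductions; its elements are the irreducible forms.

\begin{lemma}\label{lem:br}
Let $\tau\in T^6$ be admissible.
\begin{enumerate}
\item The monoid $T$ embeds in $T[\tau]$, and the relations \eqref{eq:rel} hold in $T[\tau]$.
\item If $T$ is a submonoid of $T'$, then bracket words over $T$ that are equal in $T[\tau]$ are equal in $T'[\tau]$.
\item Let $\phi_r:T\to T_r$ $(r\in\Sigma)$ be a non-empty family of homomorphisms that separates the elements of $T$, and suppose each $\tau_r=\phi_r(\tau)$ is admissible. If two bracket words over $T$ have equal images in every $T_r[\tau_r]$, then they are equal in $T[\tau]$.
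\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements of $T$ are irreducible. The first and last relations in \eqref{eq:rel} are immediate from \eqref{eq:f}. Both sides of the second equal $a$ if $c_1=d_1$, and $\infty$ otherwise. Both sides of the fourth equal $b$ if $c_2=d_2$, and $\infty$ otherwise. Both sides of the third equal $\infty$ unless $c_1=d_1$ and $c_2=d_2$; in that case they are $a$ and $b$, which are equal by admissibility.

\medskip\noindent
(ii) The maps $f_i$ for $T'$ restrict to those for $T$.

\medskip\noindent
(iii) Consider a sequence of reductions applied to a bracket word $x$ over $T$. A reduction that does not produce $\infty$ is justified by equations in $T$. These equations hold in each $T_r$, so the same reduction applies to each image of the word. A reduction that produces $\infty$ does so either because $i\neq j$, or because one of the equations in \eqref{eq:f} fails in $T$. In the latter case that equation fails in some $T_r$. Either way, the image of $x$ equals $\infty$ in some $T_r[\tau_r]$.

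It follows that $x=\infty$ in $T[\tau]$ if and only if its image is $\infty$ in some $T_r[\tau_r]$. When $x\neq\infty$, the irreducible form of its image in $T_r[\tau_r]$ is obtained by applying $\phi_r$ to the entries of its irreducible form in $T[\tau]$. Since the $\phi_r$ separate the elements of $T$, these images determine the latter.
\end{proof}

\section{Representations by monoids}\label{sect:rep}

We now prove the main theorem. Throughout this section we assume that $L$ has enough coherent elements, and we fix a monoid $N$ with at least two elements. Our aim is to construct a free monoid with a distance satisfying the conditions of Lemma \ref{lem:crit}. Section \ref{subsect:gadgets} describes the generators, and Section \ref{subsect:extend} constructs the distance. The theorem is deduced in Section \ref{subsect:main}.

\subsection{Gadgets and levels}\label{subsect:gadgets}

The generators come in packets, which we call \emph{gadgets}. Each gadget has a set of \emph{letters}, a set of \emph{relations}, and a \emph{support} in $D$. Different gadgets have no letters in common. The gadgets form a poset $\Gamma$ in which every element has finitely many predecessors.

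A \emph{level} is a finite downward-closed subset $F$ of $\Gamma$, and $W_F$ denotes the free monoid on the letters of the gadgets in $F$. The least level containing a gadget $m$ is written ${\downarrow}m$. For each level $F$ we will construct a distance $\delta_F$ on $W_F$ such that
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=13mm]
\item\label{D1} $\delta_F$ takes finitely many values, all of them compact,
\item\label{D2} $\delta_F$ extends $\delta_E$ for every level $E\sub F$.
\end{enumerate}

There are two kinds of gadget.
\begin{itemize}
\item For each $e\in D$ there is a \emph{seed}, which is a minimal element of $\Gamma$ and has support $e$. Its letters are $n_e$ ($n\in N$). Its relations are $n_en'_e=(nn')_e$ for $n,n'\in N$, and the relation equating the letter $1_e$ with the empty word.
\item A \emph{bridge} is attached to a level $E$ and a tuple $\tau=(a,b,c_1,d_1,c_2,d_2)\in W_E^6$ satisfying
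\begin{equation}\label{eq:adm}
\delta_E(a,b)\leq\delta_E(c_1,d_1)\vee\delta_E(c_2,d_2).
\end{equation}
Its strict predecessors are the members of $E$, its letters are eight new brackets, and its relations are \eqref{eq:rel}. Its support is a coherent element above all the values of $\delta_E$. Such an element exists by \ref{D1}.
\end{itemize}

The poset $\Gamma$ and the distances are built together. Let $\Gamma_0$ be the set of seeds. Once $\Gamma_k$ and the distances on its levels have been constructed, we form $\Gamma_{k+1}$ by adding a new bridge for every level $E\sub\Gamma_k$ and every $\tau$ satisfying \eqref{eq:adm}. We put $\Gamma=\bigcup_k\Gamma_k$. Within each $\Gamma_k$, the distances not yet defined are constructed by induction on $|F|$, as we now explain.

\subsection{Extending the distances}\label{subsect:extend}

The monoid $W_\varnothing$ is trivial, and $\delta_\varnothing=0$. For the rest of Section \ref{subsect:extend} we fix a non-empty level $F$. We assume that for each non-empty level $E\subsetneq F$, the distance $\delta_E$ has been constructed by the procedure below, and that all the results of this subsection hold for $E$.

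For a prime $\pi$, let $\theta_{F,\pi}$ be the congruence on $W_F$ generated by
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=13mm]
\item\label{G1} the congruences $\delta_E[\pi]$, for all levels $E\subsetneq F$,
\item\label{G2} the relations of $m$, if $F={\downarrow}m$ for a gadget $m$,
\item\label{G3} the pairs $(\ell,1)$ for all letters $\ell$ of $m$, if $F={\downarrow}m$ and the support of $m$ lies below $\pi$.
\end{enumerate}
Let $A_F$ be the finite set consisting of the values of the $\delta_E$ ($E\subsetneq F$) and the supports of the gadgets in $F$. Let $\Lambda_F$ be the sublattice of $L$ generated by $A_F\cup\{0,1\}$. It is finite because $L$ is distributive.

\begin{lemma}\label{lem:lambda}
There is a distance $\lambda_F$ on $W_F$, with values in $\Lambda_F$, such that $\lambda_F[\pi]=\theta_{F,\pi}$ for every prime $\pi$.
\end{lemma}

\begin{proof}
The congruence $\theta_{F,\pi}$ depends only on the set $A(\pi)=\{g\in A_F:g\leq\pi\}$, and it increases with this set. For $x,y\in W_F$, put
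\[
\lambda_F(x,y)=\bigwedge\Big\{\bigvee A(\pi'):\pi'\text{ is prime and }(x,y)\in\theta_{F,\pi'}\Big\}.
\]
This is a finite (possibly empty) meet of elements of $\Lambda_F$. So it lies below a prime $\pi$ if and only if $A(\pi')\sub A(\pi)$ for some prime $\pi'$ with $(x,y)\in\theta_{F,\pi'}$. This is equivalent to $(x,y)\in\theta_{F,\pi}$. The axioms for a distance follow, since each $\theta_{F,\pi}$ is a congruence, and every element of $L$ is a meet of primes.
\end{proof}

The values of $\lambda_F$ need not be compact. We therefore choose $\kappa_F:\Lambda_F\to D$ as in Lemma \ref{lem:kappa}, and define
\[
\delta_F(x,y)=\kappa_F\big(\lambda_F(x,y)\big).
\]
Since $\kappa_F$ preserves $0$ and joins, $\delta_F$ is a distance, and it satisfies \ref{D1}. It remains to prove \ref{D2}. We do so by mapping $W_F$ to a monoid in which the letters of one maximal gadget can be controlled.

For a level $E\subsetneq F$ and a prime $\pi$, write $T_{E,\pi}=W_E/\delta_E[\pi]$. Let $m$ be a maximal element of $F$, and write $F\sm m$ for the level $F\sm\{m\}$. We define a homomorphism $\Phi_{F,m,\pi}$ with domain $W_F$. It restricts to the natural map $W_{F\sm m}\to T_{F\sm m,\pi}$, and acts on the letters of $m$ as follows.
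\begin{itemize}
\item If $m$ is a seed, or is a bridge whose support lies below $\pi$, we say $m$ is \emph{deleted at $\pi$}. In this case $\Phi_{F,m,\pi}$ maps into $T_{F\sm m,\pi}$, and sends every letter of $m$ to $1$.
\item Otherwise $m$ is a bridge, with tuple $\tau$ say. In this case $\Phi_{F,m,\pi}$ maps into $T_{F\sm m,\pi}[\tau]$, and sends the letters of $m$ to the corresponding brackets. Here we also write $\tau$ for its image in $T_{F\sm m,\pi}$, which is admissible by \eqref{eq:adm} and by \ref{D2} for $F\sm m$.
\end{itemize}

\begin{prop}\label{prop:key}
If $m$ is maximal in $F$, and $\pi$ is prime, then $\theta_{F,\pi}$ is contained in the kernel of $\Phi_{F,m,\pi}$.
\end{prop}

\begin{proof}
We show that $\Phi=\Phi_{F,m,\pi}$ identifies the two members of each generating pair $(x,y)$.

\pfcase1 Suppose $(x,y)$ comes from \ref{G2} or \ref{G3}. Then $F$ has a greatest element, which must be $m$. If $m$ is deleted at $\pi$, then $T_{F\sm m,\pi}$ is trivial. Indeed, either $m$ is a seed and $F\sm m=\varnothing$, or else $m$ is a bridge, and all values of $\delta_{F\sm m}$ lie below its support, and hence below $\pi$. If $m$ is not deleted at $\pi$, then \ref{G3} does not apply, and $\Phi(x)=\Phi(y)$ by Lemma \ref{lem:br}(i).

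\pfcase2 Suppose $(x,y)\in\delta_E[\pi]$, where $m\notin E$. Then $E\sub F\sm m$, so $(x,y)\in\delta_{F\sm m}[\pi]$ by \ref{D2} for $F\sm m$. Thus $\Phi(x)=\Phi(y)$.

\pfcase3 Suppose $(x,y)\in\delta_E[\pi]$, where $m\in E\subsetneq F$. Then $m$ is maximal in $E$. Let $w$ be the support of $m$ if $m$ is a bridge, and let $w=0$ if $m$ is a seed. Either way, $w$ is a coherent element of $\Lambda_E$. Let $\Sigma$ be the set of primes given by Lemma \ref{lem:Sigma} for $\Lambda_E$, $\kappa_E$, $\pi$ and $w$. We make three observations.

First, $\kappa_E(\lambda_E(x,y))=\delta_E(x,y)\leq\pi$. So for each $\pi'\in\Sigma$ we have $\lambda_E(x,y)\leq\pi'$, that is, $(x,y)\in\theta_{E,\pi'}$. By induction,
\begin{equation}\label{eq:ind}
\Phi_{E,m,\pi'}(x)=\Phi_{E,m,\pi'}(y)\qquad\text{for all $\pi'\in\Sigma$.}
\end{equation}

Second, every value of $\delta_{E\sm m}$ is a compact element of $\Lambda_E$, and so is fixed by $\kappa_E$. By Lemma \ref{lem:Sigma}(i), it follows that
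\[
\delta_{E\sm m}[\pi]=\bigcap_{\pi'\in\Sigma}\delta_{E\sm m}[\pi'].
\]
So there are natural homomorphisms $T_{E\sm m,\pi}\to T_{E\sm m,\pi'}$ ($\pi'\in\Sigma$), and together they separate the elements of $T_{E\sm m,\pi}$.

Third, by Lemma \ref{lem:Sigma}(ii), $m$ is deleted at any given $\pi'\in\Sigma$ if and only if it is deleted at $\pi$.

We claim that $\Phi_{E,m,\pi}(x)=\Phi_{E,m,\pi}(y)$. If $m$ is deleted at $\pi$, then by the third observation, \eqref{eq:ind} says that these two elements of $T_{E\sm m,\pi}$ have the same image in every $T_{E\sm m,\pi'}$. They are then equal by the second observation. If $m$ is not deleted at $\pi$, then $\Sigma\neq\varnothing$, and \eqref{eq:ind} says that the bracket words over $T_{E\sm m,\pi}$ determined by $x$ and $y$ have the same image in every $T_{E\sm m,\pi'}[\tau]$. The claim then follows from the second observation and Lemma \ref{lem:br}(iii).

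Finally, $T_{E\sm m,\pi}$ is a submonoid of $T_{F\sm m,\pi}$, by \ref{D2} for $F\sm m$. So the claim gives $\Phi(x)=\Phi(y)$, directly if $m$ is deleted at $\pi$, and by Lemma \ref{lem:br}(ii) otherwise.
\end{proof}

\begin{cor}\label{cor:D2}
The distance $\delta_F$ satisfies \ref{D2}.
\end{cor}

\begin{proof}
Every level $E\subsetneq F$ omits some maximal element $m$ of $F$, so it suffices to consider $E=F\sm m$. Let $x,y\in W_E$, and let $\pi$ be prime. If $\delta_E(x,y)\leq\pi$, then $(x,y)\in\theta_{F,\pi}$ by \ref{G1}. Conversely, if $(x,y)\in\theta_{F,\pi}$, then Proposition \ref{prop:key} and Lemma \ref{lem:br}(i) show that $x$ and $y$ are equal in $T_{E,\pi}$, so $\delta_E(x,y)\leq\pi$. Thus $\lambda_F(x,y)$ and $\delta_E(x,y)$ lie below the same primes, and hence are equal. This element is compact, so it is fixed by $\kappa_F$.
\end{proof}

This completes the inductive construction.

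\subsection{The representation theorem}\label{subsect:main}

\begin{thm}\label{thm:main}
Let $L$ be a non-trivial distributive algebraic lattice with enough coherent elements, and let $N$ be a monoid. Then $N$ embeds in a simple monoid $M$ with
\[
\Cong(M)\cong L.
\]
If $D$ is the set of compact elements of $L$, then $M$ can be chosen with $|M|\leq|N|+|D|+\aleph_0$.
\end{thm}

\begin{proof}
Enlarging $N$ if necessary, we may assume that $|N|\geq2$. Let $W$ be the free monoid on the letters of all the gadgets. A finite union of levels is a level, so $W$ is the directed union of the $W_F$. By \ref{D1} and \ref{D2}, the $\delta_F$ combine to give a distance $\delta$ on $W$ with compact values. Put $M=W/\delta[0]$. The bound on $|M|$ is clear from the construction of $\Gamma$.

The relations of any gadget $m$ belong to $\theta_{{\downarrow}m,\pi}$ for every prime $\pi$. So their two sides are at distance $0$, and they hold in $M$.

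Let $e\in D$, and let $F$ be the level consisting of the seed with support $e$. Then $W_F/\theta_{F,\pi}$ is trivial if $e\leq\pi$, and is a copy of $N$ otherwise. So for distinct $n,n'\in N$ we have $\lambda_F(n_e,n'_e)=e$, and hence $\delta(n_e,n'_e)=e$. Thus every compact element is a value of $\delta$. Taking $e\neq0$, we also see that $N$ embeds in $M$.

Next suppose $\delta(a,b)\leq\delta(c_1,d_1)\vee\delta(c_2,d_2)$. These six words belong to some $W_E$, so there is a bridge attached to them. Its relations \eqref{eq:rel} show that $(a,b)$ lies in the congruence generated by $\delta[0]$, $(c_1,d_1)$ and $(c_2,d_2)$. Lemma \ref{lem:crit} now gives $\Cong(M)\cong L$.

Finally, for any $c\in W$ there is a bridge attached to $(1,1,c,c,c,c)$, and its first relation gives $u_1cv_1=1$ in $M$. So $M$ is simple.
\end{proof}

The trivial lattice is of course represented by the trivial monoid, so we obtain the following.

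\begin{cor}\label{cor:main}
A distributive algebraic lattice is the congruence lattice of a simple monoid if its top element is compact, if it is pinched, or if its compact elements are closed under binary meets.\qed
\end{cor}

\begin{rem}
When $L$ has two elements, Theorem \ref{thm:main} is the monoid form of the classical fact that every semigroup embeds in a congruence-free semigroup \cite{Sutov}.
\end{rem}

\begin{rem}\label{rem:open}
Not every distributive algebraic lattice has enough coherent elements. For example, let $A$ and $B$ be disjoint infinite sets, and consider the lattice of subsets of $A\cup B$ that are comparable to $A$. Its coherent elements are just the finite subsets of $A$.

Coherence enters our proof only through Lemma \ref{lem:Sigma}(ii), in the third observation of Case 3 of Proposition \ref{prop:key}. Without it, a bridge could be deleted at some members of $\Sigma$ but not at others. Its brackets could then be forced to commute with non-identity elements, which they do not do in $T[\tau]$. We do not know whether the hypothesis can be removed. By \cite{RTW}, a counterexample would need at least $\aleph_2$ compact elements.
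\end{rem}

\section{Partial semigroups with minimal ideals}\label{sect:min}

We now show that one of the lattices covered by Corollary \ref{cor:main} is out of reach for structures with a stable, regular minimal ideal. Section \ref{subsect:defn} recalls the definitions and the results we need from \cite{ER} and \cite{RTW}. Section \ref{subsect:max} shows that the maximal congruences collapsing the minimal ideal fall into chains, and Section \ref{subsect:neg} uses this to prove the theorem.

\subsection{Definitions and preliminaries}\label{subsect:defn}

We use the terminology of \cite[Section 2]{ER}. A \emph{partial semigroup} is defined like a small category, except that identities are not required. Its congruences may relate only elements of a common hom-set, so the classes of $\nabla$ are the non-empty hom-sets. For an ideal $Z$, the \emph{Rees congruence} $R_Z$ identifies any two elements of $Z$ in the same hom-set, and nothing else.

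A \emph{minimal ideal} $I$ is an ideal contained in all others. It is \emph{regular} if each $x\in I$ satisfies $x=xx'x$ for some $x'$. It is \emph{stable} if $xa\mathrel{\mathscr R}x$ and $ax\mathrel{\mathscr L}x$ for all $x\in I$, whenever these products are defined. Every chain of ideals \cite[Section 4]{ER} has a stable, regular minimal ideal. For an ordinary semigroup, the condition means that there is a completely simple minimal ideal, so it holds for groups and for semigroups with zero.

The following is contained in \cite[Sections 2.2, 4.2 and 10.1]{ER}.

\begin{prop}\label{prop:ER}
Let $S$ be a stable, regular partial semigroup with a single $\JJ$-class, and let $G$ be a group $\HH$-class of $S$. Then $\HH$ is a congruence, and the interval $[\Delta,\HH]$ of $\Cong(S)$ is isomorphic to $\NN(G)$. The quotient $S/\HH$ is a partial rectangular band, and the interval $[\HH,\nabla]$ is isomorphic to a direct product of lattices of the form $\Eq(X)$.\qed
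\end{prop}

Let $K$ be the free bounded lattice on a set $\Omega$ of size $\aleph_2$, in the variety generated by the five-element modular non-distributive lattice. Put
\[
L_*=\Cong(K).
\]
Like the congruence lattice of any lattice, $L_*$ is distributive and algebraic. It has $\aleph_2$ compact elements, and its top element is compact, being generated by $(0,1)$.

\begin{thm}[R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite{RTW}]\label{thm:RTW}
There is no group $G$ with $\NN(G)\cong L_*$. On the other hand, every distributive algebraic lattice with at most $\aleph_1$ compact elements is isomorphic to $\NN(G)$ for some group $G$.\qed
\end{thm}

For $\xi\in\Omega$, let $\alpha_\xi$ and $\beta_\xi$ be the congruences on $K$ generated by $(0,\xi)$ and $(\xi,1)$. These are compact, and $\alpha_\xi\vee\beta_\xi$ is the top of $L_*$. A \emph{pattern} on a finite set $Y\sub\Omega$ is an element of $L_*$ obtained by choosing one of $\alpha_\xi,\beta_\xi$ for each $\xi\in Y$ and taking the join. There are $2^{|Y|}$ patterns on $Y$, and they have two properties:
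\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=13mm]
\item\label{P1} An element of $L_*$ other than the top lies above at most one pattern on $Y$.
\item\label{P2} The interval of $L_*$ above any pattern is isomorphic to $L_*$.
\end{enumerate}
The second holds because the quotient of $K$ by a pattern on $Y$ is free on $\Omega\sm Y$.

\subsection{Maximal congruences}\label{subsect:max}

Throughout Section \ref{subsect:max}, $S$ is a partial semigroup with a regular minimal ideal $I$. We first note that every non-empty hom-set meets $I$. Indeed, let $x\in S$ and $y\in I$. By minimality $y=axb$ for some $a,b\in S^1$, and by regularity $y=yy'y$ for some $y'\in I$. Then $xby'ax$ belongs to $I$ and to the hom-set of $x$.

Call a maximal proper congruence $\mu$ \emph{singular} if it contains $R_I$. In this case, let $Z_\mu$ be the set of elements that are $\mu$-related to an element of $I$. This is an ideal, and it meets each non-empty hom-set in exactly one $\mu$-class. For $x\in S$, let $C_x$ be the set of singular congruences $\mu$ with $x\notin Z_\mu$.

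The next lemma is in the spirit of the fact that a semilattice with distributive congruence lattice is a tree; cf.~\cite{Papert}.

\begin{lemma}\label{lem:chain}
Suppose $\Cong(S)$ is distributive, and let $x\in S$. There is a total order on $C_x$ such that, for any $y,z$ in a common hom-set, the set $\{\mu\in C_x:(y,z)\notin\mu\}$ is convex.
\end{lemma}

\begin{proof}
Let $\mu,\nu\in C_x$ be distinct, so that $\mu\vee\nu=\nabla$. If $Z_\mu=Z_\nu$, this set would be a union of $\nabla$-classes, which is impossible as it meets the hom-set of $x$ but omits $x$. So $Z_\mu\neq Z_\nu$.

The ideal $Z=Z_\mu\cup Z_\nu$ is a union of $(\mu\cap\nu)$-classes, so
\[
\rho=(\mu\cap\nu)\cup R_Z
\]
is a congruence. By distributivity, $\rho=(\rho\vee\mu)\cap(\rho\vee\nu)$, so $\rho$ is one of $\mu\cap\nu$, $\mu$, $\nu$ or $\nabla$. Since $x\notin Z$, we have $\rho\neq\nabla$. Every element of $Z$ is $R_Z$-related to an element of $I$. So $\rho\sub\mu$ implies $Z=Z_\mu$, and $\rho\sub\nu$ implies $Z=Z_\nu$. These cannot both hold, so $\rho$ is $\mu$ or $\nu$.

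It follows that $Z_\mu$ and $Z_\nu$ are comparable, and we order $C_x$ by inclusion of these ideals. Moreover, if $Z_\nu\subsetneq Z_\mu$, then $\rho=\mu$, and so
\begin{equation}\label{eq:outside}
\text{any two $\mu$-related elements of $S\sm Z_\mu$ are $\nu$-related.}
\end{equation}

Now suppose $\mu_1<\mu_2<\mu_3$ in $C_x$, and $(y,z)\in\mu_2$. If $y,z\in Z_{\mu_2}$, then $y,z\in Z_{\mu_3}$, and so $(y,z)\in\mu_3$. Otherwise neither $y$ nor $z$ belongs to $Z_{\mu_2}$, and $(y,z)\in\mu_1$ by \eqref{eq:outside}. This proves convexity.
\end{proof}

\subsection{A lattice that does not occur}\label{subsect:neg}

\begin{thm}\label{thm:min}
The lattice $L_*$ is the congruence lattice of a simple monoid, but it is not the congruence lattice of any partial semigroup with a stable, regular minimal ideal.
\end{thm}

\begin{proof}
The first assertion follows from Corollary \ref{cor:main}. For the second, suppose $S$ has a stable, regular minimal ideal $I$, and that $\Cong(S)\cong L_*$. We identify these two lattices. Since $\nabla$ is compact, every proper congruence is contained in a maximal one.

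\pfstep1 We show that $\sigma\vee R_I=\nabla$ for some pattern $\sigma$. Suppose not.

The congruence $\nabla$ is generated by finitely many pairs; let $x_1,\ldots,x_t$ be the elements occurring in them. A singular congruence $\mu$ omits one of these pairs, so some $x_j$ lies outside $Z_\mu$. Thus every singular congruence belongs to one of $C_{x_1},\ldots,C_{x_t}$.

Each $\alpha_\xi$ is also finitely generated. As $\Omega$ is uncountable, there is an integer $k$ such that infinitely many of the $\alpha_\xi$ are generated by $k$ pairs. Let $Y$ consist of $n$ such indices, and let $P$ be the resulting set of at most $nk$ generating pairs.

For each pattern $\sigma$ on $Y$, choose a maximal congruence $\mu_\sigma$ containing $\sigma\vee R_I$. Then $\mu_\sigma$ is singular. For $\xi\in Y$, it contains $\alpha_\xi$ if and only if $\alpha_\xi$ was chosen in forming $\sigma$. So the $2^n$ sets $\mu_\sigma\cap P$ are distinct.

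On the other hand, by Lemma \ref{lem:chain}, the pairs in $P$ determine at most $nk$ convex subsets of each chain $C_{x_j}$. These cut the chain into at most $2nk+1$ pieces, on each of which $\mu\cap P$ is constant. Hence
\[
2^n\leq t(2nk+1),
\]
which is false for large $n$.

\pfstep2 Let $\sigma$ be as in Step 1, and put $S'=S/\sigma$. By \ref{P2}, $\Cong(S')\cong L_*$. The elements of $S$ that are $\sigma$-related to an element of $I$ form a union of $\sigma$-classes and of $R_I$-classes, and hence of $\nabla$-classes. Since every non-empty hom-set meets $I$, this union is all of $S$. So $S'$ is the image of $I$. It is therefore stable and regular, with a single $\JJ$-class, and Proposition \ref{prop:ER} applies to it. Let $G$ be a group $\HH$-class of $S'$.

The interval $[\HH,\nabla]$ of $\Cong(S')$ is a direct product of lattices $\Eq(X)$. It is distributive, so each factor has at most two elements. Its top element is compact, so only finitely many factors are non-trivial. Thus only finitely many maximal congruences on $S'$ contain $\HH$.

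We now identify $\Cong(S')$ with $L_*$. By \ref{P1}, if $Y$ is large enough then some pattern $\sigma'$ on $Y$ is contained in none of these maximal congruences. This means that $\sigma'\vee\HH=\nabla$. By \ref{P2} and distributivity,
\[
L_*\cong[\sigma',\nabla]\cong[\sigma'\cap\HH,\HH].
\]
The last interval is the part of $[\Delta,\HH]\cong\NN(G)$ above a single element. It is therefore the normal subgroup lattice of a quotient of $G$, contradicting Theorem \ref{thm:RTW}.
\end{proof}

\begin{rem}
In particular, $L_*$ is not the congruence lattice of any chain of ideals, or of any semigroup with zero. The cardinal $\aleph_2$ is the least for which such an example exists, by the second part of Theorem \ref{thm:RTW}.
\end{rem}

\section{Non-distributive lattices}\label{sect:nondist}

Lampe's theorem on binary operations makes no assumption of distributivity. This last section shows that Theorem \ref{thm:main} cannot be extended in the same way. The first step of the proof is the term condition argument of Freese, Lampe and Taylor \cite{FLT}; the rest uses the identity element.

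\begin{thm}\label{thm:abelian}
Let $M$ be a monoid. Suppose $\nabla$ is the join of the atoms of $\Cong(M)$, and that this remains true when any one atom is omitted. Then $M$ is an abelian group.
\end{thm}

\begin{proof}
\textbf{Step 1.} Let $\alpha$ be an atom. Let $p,q:M\to M$ be maps of the form $s\mapsto asb$, with $(p(s),q(s))\in\alpha$ for all $s$. We claim that if $p$ and $q$ agree at one point, then they agree everywhere.

Suppose $p(s)=q(s)$, and $(s,s')\in\beta$ for an atom $\beta\neq\alpha$. Then $p(s')$ and $q(s')$ are related by both $\alpha$ and $\beta$, and so are equal. The claim follows, since these atoms $\beta$ join to $\nabla$. It has two consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(x,y)\in\alpha$ and $sxt=syt$ for some $s,t\in M$, then $x=y$. To see this, use the claim to replace first $s$, and then $t$, by $1$.
\item If $(z,1)\in\alpha$, then $z$ is central. Here we apply the claim to $s\mapsto zs$ and $s\mapsto sz$, which agree at $1$.
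\end{enumerate}

\pfstep2 We show that $M$ is simple. Suppose $Z$ is a proper ideal. Then $R_Z\neq\nabla$, so $\alpha\cap R_Z=\Delta$ for some atom $\alpha$. Take $z\in Z$, and distinct $x,y$ with $(x,y)\in\alpha$. Then $(zx,zy)\in\alpha\cap R_Z$, so $zx=zy$, contradicting (a).

\pfstep3 For an atom $\alpha$, let $N_\alpha$ be the $\alpha$-class of $1$. Its elements are central by (b), and central elements of a simple monoid are units. So $N_\alpha$ is a central subgroup of $M$.

It is non-trivial. Indeed, take distinct $x,y$ with $(x,y)\in\alpha$, and write $sxt=1$. Then $syt\in N_\alpha$, and $syt\neq1$ by (a). The orbits of $N_\alpha$ therefore form a non-trivial congruence contained in $\alpha$, and this congruence must be $\alpha$. Since the atoms join to $\nabla$, it follows that $M$ is generated by the central subgroups $N_\alpha$.
\end{proof}

For $n\geq3$, let $\mathsf M_n$ be the lattice consisting of a top element, a bottom element, and $n$ pairwise incomparable elements between them.

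\begin{cor}\label{cor:Mn}
\begin{enumerate}
\item The lattice $\mathsf M_n$ is the congruence lattice of a monoid if and only if $n-1$ is prime. In particular, the seven-element lattice $\mathsf M_5$ is not.
\item If $|X|\geq4$, then $\Eq(X)$ is not the congruence lattice of a monoid.
\end{enumerate}
\end{cor}

\begin{proof}
These lattices satisfy the condition on atoms in Theorem \ref{thm:abelian}, so any monoid representing one of them is an abelian group. The abelian groups whose subgroup lattice has length two and at least three atoms are the groups $\mathbb Z_p\times\mathbb Z_p$ with $p$ prime, and such a group has $p+1$ atoms. This gives (i). Part (ii) follows because $\Eq(X)$ is not modular when $|X|\geq4$.
\end{proof}

\begin{rem}
The lattice $\Eq(X)$ is the congruence lattice of a right zero semigroup on $X$, such as the minimal ideal of the full transformation monoid on $X$. Together with Theorem \ref{thm:min}, this shows that neither of the two classes, monoids and chains of ideals, realises all the congruence lattices of the other.
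\end{rem}

\small
\begin{thebibliography}{99}

\bibitem{CP}
A.~H. Clifford and G.~B. Preston.
\emph{The algebraic theory of semigroups. Vol.~II}.
Mathematical Surveys, No.~7. American Mathematical Society, Providence, R.I., 1967.

\bibitem{ER}
J.~East and N.~Ru\v{s}kuc.
Congruence lattices of ideals in categories and (partial) semigroups.
\emph{Mem. Amer. Math. Soc.}, 284(1408), 2023. Section numbers refer to the arXiv version.

\bibitem{FLT}
R.~Freese, W.~A. Lampe, and W.~Taylor.
Congruence lattices of algebras of fixed similarity type.~I.
\emph{Pacific J. Math.}, 82(1):59--68, 1979.

\bibitem{GW}
K.~R. Goodearl and F.~Wehrung.
Representations of distributive semilattices in ideal lattices of various algebraic structures.
\emph{Algebra Universalis}, 45:71--102, 2001.

\bibitem{GS}
G.~Gr\"atzer and E.~T. Schmidt.
Characterizations of congruence lattices of abstract algebras.
\emph{Acta Sci. Math. (Szeged)}, 24:34--59, 1963.

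\bibitem{Jonsson}
B.~J\'onsson.
On the representation of lattices.
\emph{Math. Scand.}, 1:193--206, 1953.

\bibitem{Lampe}
W.~A. Lampe.
Congruence lattices of algebras of fixed similarity type.~II.
\emph{Pacific J. Math.}, 103(2):475--508, 1982.

\bibitem{Malcev}
A.~I. Mal'cev.
Symmetric groupoids (Russian).
\emph{Mat. Sbornik N.S.}, 31(73):136--151, 1952.

\bibitem{Papert}
D.~Papert.
Congruence relations in semi-lattices.
\emph{J. London Math. Soc.}, 39:723--729, 1964.

\bibitem{Popovich}
A.~L. Popovich.
Representation of lattices by congruence lattices of semigroups without idempotents (Russian).
\emph{Trudy Inst. Mat. i Mekh. UrO RAN}, 18(3):208--217, 2012.

\bibitem{PR}
A.~L. Popovich and V.~B. Repnitski\u{\i}.
On the representation of lattices by congruence lattices of semigroups (Russian).
\emph{Trudy Inst. Mat. i Mekh. UrO RAN}, 16(2):199--208, 2010.

\bibitem{Pudlak76}
P.~Pudl\'ak.
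A new proof of the congruence lattice representation theorem.
\emph{Algebra Universalis}, 6:269--275, 1976.

\bibitem{Pudlak85}
P.~Pudl\'ak.
On congruence lattices of lattices.
\emph{Algebra Universalis}, 20:96--114, 1985.

\bibitem{RTW}
P.~R\r{u}\v{z}i\v{c}ka, J.~T\r{u}ma, and F.~Wehrung.
Distributive congruence lattices of congruence-permutable algebras.
\emph{J. Algebra}, 311(1):96--116, 2007.

\bibitem{Sutov}
\`E.~G. \v{S}utov.
Embeddings of semigroups in simple and complete semigroups (Russian).
\emph{Mat. Sbornik N.S.}, 62(104):496--511, 1963.

\bibitem{Taylor}
W.~Taylor.
Some applications of the term condition.
\emph{Algebra Universalis}, 14:11--24, 1982.

\bibitem{Wehrung}
F.~Wehrung.
A solution to Dilworth's congruence lattice problem.
\emph{Adv. Math.}, 216(2):610--625, 2007.

\end{thebibliography}

\end{document}
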